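\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Assouad}{\dim_{\mathrm{A}}}
\newcommand{\Lower}{\dim_{\mathrm{L}}}
\newcommand{\Haus}{\dim_{\mathrm{H}}}
\newcommand{\Pack}{\dim_{\mathrm{P}}}
\newcommand{\uBoxd}{\overline{\dim}_{\mathrm{B}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp dimension growth for sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 28A80, secondary: 11B13.}
\keywords{sumset, thickness, lower dimension, Hausdorff dimension, box dimension.}

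\begin{abstract}
Fraser, Howroyd and Yu proved that adding a set $F\subset\R$ of positive lower dimension strictly increases any upper box dimension in $(0,1)$, and that the dimension of $nF$ tends to $1$. We find the exact rates. Suppose $F$ has thickness at least $1/(N-2)$. We prove that the lower and Hausdorff dimensions of $nF$ are at least $\min\{1,\log(n+1)/\log N\}$, which is optimal for every $n$ and $N$ and improves a bound of Astels. We also determine the least possible value of $\dim(E+F)$ for arbitrary sets $E$ of a given dimension at most $1-C/\log N$, where $C$ is an absolute constant. In particular, $N^{\dim(E+F)}\geq N^{\dim E}+1$ in this range, for the Hausdorff, packing, box and Assouad dimensions.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A basic problem in additive combinatorics is to decide how much larger the \emph{sumset} $E+F=\{x+y: x\in E,\ y\in F\}$ must be than $E$, and how quickly the \emph{iterated sumsets} $nF=F+\cdots+F$ must grow. For finite non-empty subsets of $\R$ one has $\#(E+F)\geq\#E+\#F-1$, and arithmetic progressions are extremal. When cardinality is replaced by dimension there need not be any growth, as the examples of Schmeling and Shmerkin \cite{SS} show.

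Fraser, Howroyd and Yu showed that positive lower dimension forces growth. If $\Lower F>0$, then
\begin{equation}\label{fhy}
\uBoxd(E+F)>\uBoxd E\ \text{ whenever } 0<\uBoxd E<1,\qquad\text{and}\qquad \Lower nF\to1,
\end{equation}
see \cite[Theorems 2.1 and 2.6]{FHY}. Their proofs use Hochman's inverse theorem \cite{Hoch} and give no explicit rate. In this paper we look for the optimal forms of these two statements.

We first fix notation. Write $|X|$ for the diameter of $X\subset\R$, $B(x,R)$ for the closed ball, and $\cN(X,\rho)$ for the number of intervals $[j\rho,(j+1)\rho)$, $j\in\Z$, which meet $X$. The \emph{lower dimension} $\Lower X$ is the supremum of those $s$ for which there is $c>0$ such that
\[
\cN(X\cap B(x,R),\rho)\geq c(R/\rho)^s\qquad(x\in X,\ 0<\rho<R\leq|X|).
\]
The \emph{Assouad dimension} is the infimum of those $s$ for which the reverse inequality holds for some $c$. Compact sets satisfy $\Lower X\leq\Haus X$. For the Hausdorff, packing and box dimensions see \cite{Ma}. Throughout, $\dim$ denotes any one of the Hausdorff, packing, lower box, upper box and Assouad dimensions.

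The growth in \eqref{fhy} cannot be bounded below in terms of $\Lower F$. Indeed, for $0<s<1$, let $F$ consist of the numbers in $[0,1]$ whose base $M$ digits are at most $M^s$. For fixed $n$, all the dimensions of $F$ and $nF$ tend to $s$ as $M\to\infty$. The appropriate parameter is Newhouse's \emph{thickness}. Let $F$ be compact with at least two points, and call the bounded components of $\R\setminus F$ its \emph{gaps}. The thickness $\tau(F)$ is the supremum of those $\tau$ such that
\begin{equation}\label{thick}
\dist(U,V)\geq\tau\min\{|U|,|V|\}
\end{equation}
whenever $U$ is a gap and $V$ is another component of $\R\setminus F$. Such a set has positive lower dimension if and only if it has positive thickness, see \cite[Section 5]{RS}. For real $N>2$ put
\[
\T_N=\Big\{F:\tau(F)\geq\frac1{N-2}\Big\},\qquad C_N=\Big\{\sum_{j\geq1}\epsilon_jN^{-j}:\epsilon_j\in\{0,1\}\Big\}.
\]
The classes $\T_N$ increase with $N$ and exhaust the compact sets of positive lower dimension. The central Cantor set $C_N$ has thickness exactly $1/(N-2)$.

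Newhouse's classical estimate is that $\Haus F\geq\log2/\log N$ for $F\in\T_N$, see \cite[Chapter 4]{PT}. For sums, the closest earlier result is due to Astels \cite[Theorem 2.4]{As}. If $F_i\in\T_{N_i}$ and $S=\sum_{i=1}^n1/(N_i-1)$, then $F_1+\cdots+F_n$ contains an interval when $S\geq1$, and otherwise
\begin{equation}\label{astels}
\Haus(F_1+\cdots+F_n)\geq\frac{\log2}{\log(1+1/S)}.
\end{equation}
Further results on the interior of such sums, on the line and in $\R^d$, are in \cite{CHM,FW,Ko}. Rossi and Shmerkin \cite{RS} connected this theory with \eqref{fhy} and proved analogues of \eqref{fhy} for $L^q$ dimensions, with a gain which is uniform but not explicit. Oberlin and Oberlin \cite{OO} obtained lower bounds for the lower box dimension of $E+F$ when $E$ is arbitrary and $F$ belongs to certain classes of self-similar sets. Recently Tyrrell \cite{Ty} found the optimal order, in terms of the regularity constant, of the growth from $F$ to $F+F$ for Ahlfors--David regular $F$.

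\section{Results}\label{results}

\subsection{Dimension growth for sumsets}

Let $\Phi_N:[0,\infty)\to[0,\infty)$ be the function which satisfies
\[
\Phi_N\Big(\frac{\log k}{\log N}\Big)=\frac{\log(k+1)}{\log N}\qquad(k=1,2,\dots)
\]
and is affine between these points. Our first theorem is the sharp form of the first statement in \eqref{fhy}. It assumes no regularity or measurability of $E$.

\begin{thm}\label{main1}
There is an absolute constant $c_0>0$ with the following property. Let $N>2$ and $\alpha\geq0$ satisfy $N^\alpha\leq c_0N$. If $F\in\T_N$ and $E\subset\R$ is non-empty and bounded with $\dim E\geq\alpha$, then
\[
\dim(E+F)\geq\Phi_N(\alpha).
\]
For every such $N$ and $\alpha$, equality holds for $F=C_N$ and some compact set $E$ with $\dim E=\alpha$.
\end{thm}

Every fixed $\alpha<1$ is covered once $N$ is large enough. Since $t\mapsto\log(e^t+1)$ is convex, $N^{\Phi_N(\alpha)}\geq N^\alpha+1$. So when $N^{\dim E}\leq c_0N$ we obtain the Brunn--Minkowski type inequality
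\[
N^{\dim(E+F)}\geq N^{\dim E}+1.
\]
Theorem \ref{main1} can be iterated without loss.

\begin{cor}\label{cor1}
Let $F_1,\dots,F_n\in\T_N$ and let $E$ be non-empty and bounded with $\dim E=\alpha$. If $N^\alpha+n\leq c_0N$, then
\[
\dim(E+F_1+\cdots+F_n)\geq\Phi_N^n(\alpha),
\]
where $\Phi_N^n$ is the $n$th iterate of $\Phi_N$. This bound is attained.
\end{cor}

The inequality follows from the theorem because $N^{\Phi_N^j(\alpha)}\leq N^\alpha+j+1$. The extremal sets are described in Section \ref{sharp}.

Some restriction on $\alpha$ is necessary, since Theorem \ref{main1} is false for any $c_0>1/e$. Our proof gives $c_0=10^{-18}$, and we have not tried to optimise this. When $N^\alpha>c_0N$ we do not know the exact answer, although for large $N$ the least gain is determined up to a constant factor in Section \ref{remaining}. We do not consider the alternative hypothesis $\Assouad E<1$, which also appears in \cite[Theorem 2.1]{FHY}.

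\subsection{Dimension growth for iterated sumsets}

When all the summands are thick, no restriction on the parameters is needed.

\begin{thm}\label{main2}
Let $F_i\in\T_{N_i}$ for $i=1,\dots,n$, and let $s>0$ be the unique solution of
\[
\sum_{i=1}^n\frac1{N_i^s-1}=1.
\]
Then $\Haus(F_1+\cdots+F_n)\geq\Lower(F_1+\cdots+F_n)\geq\min\{1,s\}$.
\end{thm}

Taking the $N_i$ equal gives the sharp form of the second statement in \eqref{fhy}.

\begin{cor}\label{cor2}
For every $N>2$ and $n\geq1$,
\[
\min_{F\in\T_N}\Lower nF=\min_{F\in\T_N}\Haus nF=\min\Big\{1,\frac{\log(n+1)}{\log N}\Big\}.
\]
\end{cor}

\begin{proof}
The lower bound is Theorem \ref{main2}. It is attained by $C_N$, since $nC_N$ is covered by $(n+1)^j$ intervals of length $nN^{-j}$ for every $j$.
\end{proof}

For $n=1$, Theorem \ref{main2} gives Newhouse's estimate, and the condition $s\geq1$ is Astels' condition $S\geq1$. In every other case it strictly improves \eqref{astels}. To see this, let $s_0<1$ be the right hand side of \eqref{astels}. The function $\gamma\mapsto\gamma((1+1/\gamma)^{s_0}-1)$ is strictly increasing and equals $S$ at $\gamma=S$. Hence $1/(N_i^{s_0}-1)>1/(S(N_i-1))$ for each $i$, and summing gives $s>s_0$. For example, when $N=100$ and $n=9$, the bound \eqref{astels} is about $0.279$, while the true minimum is $1/2$. We do not claim that Theorem \ref{main2} is optimal when the $N_i$ differ.

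Theorem \ref{main2} also shows that $\Lower(F_1+\cdots+F_n)\to1$ whenever $\sum_iN_i^{-s}=\infty$ for all $s<1$. For such sequences, \cite[Corollary 2.3]{FHY} gives only strict increase of the upper box dimension.

\section{Thickness, bridges and discretisation}\label{tools}

Both theorems will be deduced from inequalities for finite sets of integers. This section provides the reduction.

Call a non-empty set \emph{integral} if it is a finite union of intervals $[j,j+1]$ with $j\in\Z$. Given $F\in\T_N$ and $\rho>0$, let $F(\rho)$ be the union of those intervals $[j,j+1]$ which meet $\{x/\rho:x\in F\}$. Passing from the dilated set to $F(\rho)$ shrinks or removes each complementary component and creates no new ones. So $F(\rho)\in\T_N$ by \eqref{thick}.

Let $F\in\T_N$ be integral and put
\[
\gamma=\frac1{N-1},\qquad\text{so that}\qquad\frac1{N-2}=\frac\gamma{1-\gamma},\qquad N=\frac{1+\gamma}\gamma.
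\]
We define a finite binary tree of closed intervals, called \emph{bridges}, whose root is the convex hull of $F$. A bridge $I\subset F$ is a \emph{leaf}, and we put $\delta(I)=1$. In any other bridge $I$ we choose a longest gap $G$ and write $I=I^-\cup G\cup I^+$, from left to right. The intervals $I^\pm$ are the children of $I$, and we put $\delta(I)=|G|/(1-\gamma)$. The complementary components adjacent to a bridge are at least as long as any gap inside it. Therefore \eqref{thick} gives
\begin{equation}\label{bridge}
1\leq\delta(I^\pm)\leq\delta(I)\leq|I^\pm|/\gamma.
\end{equation}

The intersection of a thick set with a ball need not be thick. The next lemma lets us localise with an arbitrarily small loss.

\begin{lma}\label{local}
Let $N'>N>2$. There is $c>0$ such that, if $F\in\T_N$, $z\in F$ and $0<R\leq|F|$, then $F\cap B(z,R)$ contains a set in $\T_{N'}$ of diameter at least $cR$.
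\end{lma}

\begin{proof}
Let $\tau=1/(N-2)$ and $\tau'=1/(N'-2)$, and define $\varepsilon$ by $(1+\tau')\varepsilon/(1-\tau'/\tau)=1/8$. Remove all gaps longer than $\varepsilon R$ from the convex hull of $F$, and let $J$ be the component containing $z$. By \eqref{thick}, $F\cap J\in\T_N$ and $|J|\geq\min\{\tau\varepsilon,1\}R$. So we are done if $J\subset B(z,R)$.

Otherwise there are $u_0,v_0\in F\cap J\cap B(z,R)$ with $v_0-u_0\geq R/2$. Start at $u=u_0$ and, as long as some gap $G\subset[u,v_0]$ satisfies $\dist(u,G)<\tau'|G|$, move $u$ to the right endpoint of $G$. The gaps $G_1,G_2,\dots$ used in this way satisfy $\tau\min\{|G_j|,|G_{j+1}|\}<\tau'|G_{j+1}|$, and hence $|G_j|<(\tau'/\tau)|G_{j+1}|$. Their lengths are at most $\varepsilon R$, so the process stops, at a point $u\leq u_0+R/8$. Moving left from $v_0$ in the same way gives $v\geq v_0-R/8$. Then $F\cap[u,v]\in\T_{N'}$ has diameter at least $R/4$.
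\end{proof}

\begin{lma}\label{transfer}
Let $N'>N>2$ and $a,b,c>0$. Suppose that
\[
\#\big(A+(F'\cap\Z)\big)\geq c|F'|^a(\#A)^b
\]
for all integral $F'\in\T_{N'}$ and all finite $A\subset\Z$. Then $\dim(E+F)\geq a+b\dim E$ for all $F\in\T_N$ and all non-empty bounded $E\subset\R$.
\end{lma}

\begin{proof}
Let $X$ be bounded, $z\in F$ and $0<\rho\leq R\leq|F|$. Let $F'$ be the set given by Lemma \ref{local} and let $A=\{\lfloor x/\rho\rfloor:x\in X\}$. If $j\in A+(F'(\rho)\cap\Z)$, then $j\rho$ is within $2\rho$ of $X+F'$. Hence
\begin{equation}\label{cover}
\cN\big(X+(F\cap B(z,R)),\rho\big)\geq c_1(R/\rho)^a\cN(X,\rho)^b,
\end{equation}
with $c_1>0$ independent of $X,z,R,\rho$. Taking $X=E$ proves the lemma for both box dimensions. Taking $X=E\cap B(x,R)$ proves it for the Assouad dimension, where only radii $R\leq|F|$ matter because $E$ is bounded.

\emph{Packing dimension.} Suppose $\Pack(E+F)<t$, and cover $E+F$ by compact sets $S_j$ with $\uBoxd S_j<t$. Consider the balls $B$ with rational radii and centres in a countable dense subset of $F$. By Baire's theorem, $E$ is the union of the countably many sets $E_{j,B}=\{x\in E:x+(F\cap B)\subset S_j\}$. By \eqref{cover}, each non-empty one satisfies $a+b\,\uBoxd E_{j,B}<t$. So $a+b\Pack E\leq t$.

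\emph{Hausdorff dimension.} Choose a $G_\delta$ set $Y\supset E+F$ with $\Haus Y=\Haus(E+F)$. Since $F$ is compact, $\{x:x+F\subset Y\}$ is a $G_\delta$ set containing $E$. By Frostman's lemma, a compact subset $X$ of it carries a probability measure $\mu$ with $\mu(Q)\leq C|Q|^t$ for all intervals $Q$. Here $t$ is any non-negative number below $\Haus E$, or $t=0$ if $\Haus E=0$.

Fix $a'<a$ and a large integer $M$. A \emph{node} of generation $j$ is a pair $(Q,z)$, where $z\in F$ and $Q$ is an $M$-adic interval of length $M^{-j}\leq|F|$ with $\mu(Q)>0$. We attach to it the ball $B(\min Q+z,3M^{-j})$.

List the $M$-adic children of $Q$ in decreasing order of mass. For some $i$, each of the first $i$ has mass at least $\mu(Q)/(i(1+\log M))$. Apply \eqref{cover} to the left endpoints of these $i$ intervals, with $R=M^{-j}$ and $\rho=M^{-j-1}$. We obtain at least $c_2M^ai^b$ nodes $(Q',z')$ of generation $j+1$ with pairwise disjoint balls, where $Q'$ is one of the $i$ intervals and $|z'-z|\leq M^{-j}$. Their balls lie inside the ball of $(Q,z)$ and, for $M$ large,
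\[
\sum_{(Q',z')}\mu(Q')^b\geq c_2M^a(1+\log M)^{-b}\mu(Q)^b\geq M^{a'}\mu(Q)^b.
\]

Start from one node with mass $1$ and repeat this construction, dividing mass in proportion to $\mu(Q')^b$. This defines a probability measure on $X+F\subset Y$. It gives mass $O(M^{-ja'}\mu(Q)^b)=O(M^{-j(a'+bt)})$ to each of the disjoint balls of generation $j$. The mass distribution principle yields $\Haus Y\geq a'+bt$, and the result follows.
\end{proof}

\section{Proofs}\label{proofs}

We prove Theorem \ref{main2} first, in Section \ref{proof2}, because its proof is a simple model for that of Theorem \ref{main1}. The latter occupies Sections \ref{exponents}--\ref{sharp}.

Both proofs treat the gaps one at a time in order of length, as in the work of Newhouse and Astels. The additional ingredient is to carry through the induction a lower bound for every \emph{initial segment} of the sumset. Bounds of this kind can be added even when the two halves of the sumset overlap.

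\subsection{Proof of Theorem \ref{main2}: sums of thick sets}\label{proof2}

\begin{prop}\label{discrete2}
Let $F_i\in\T_{N_i}$ be integral, and let $0<s\leq1$ satisfy $\sum_{i=1}^n1/(N_i^s-1)\geq1$. Then
\[
\#\big((F_1\cap\Z)+\cdots+(F_n\cap\Z)\big)\geq c\min_i|F_i|^s,
\]
where $c>0$ depends only on $s$ and the $N_i$.
\end{prop}

\begin{proof}
Put $\gamma_i=1/(N_i-1)$ and $\lambda_i=(N_i-1)^s/(N_i^s-1)$. Then $\lambda_i\geq1$ and $\sum_i\lambda_i\gamma_i^s\geq1$. Let $m$ be the counting measure on the sumset, multiplied by $\max_i\lambda_i$.

Call a tuple $(I_1,\dots,I_n)$ of bridges of $F_1,\dots,F_n$ \emph{balanced} if $\delta(I_i)\leq|I_j|/\gamma_j$ for all $i,j$. We claim that a balanced tuple with $I_1+\cdots+I_n=[y,y']$ satisfies
\begin{gather}
m[y,y+t)\geq t^s\quad\text{and}\quad m(y'-t,y']\geq t^s\qquad(0<t\leq y'-y),\label{initial}\\
m[y,y']\geq\sum_i\lambda_i|I_i|^s.\label{total}
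\end{gather}
We use induction on the total number of gaps in the $I_i$. If there are none, then the sumset contains every integer in $[y,y']$ and both claims are clear.

Otherwise, relabel so that $\delta=\delta(I_1)$ is the largest of the $\delta(I_i)$, and write $I_1=I^-\cup G\cup I^+$. By \eqref{bridge}, both tuples $(I^\pm,I_2,\dots,I_n)$ are balanced. Their sums begin at $y$ and $y+\Lambda$, where $\Lambda=|I^-|+(1-\gamma_1)\delta$. By \eqref{total} and concavity, the sum of the left tuple has $m$-measure at least
\[
\lambda_1\big(|I^-|^s-(\gamma_1\delta)^s\big)+\sum_{i=1}^n\lambda_i(\gamma_i\delta)^s\geq|I^-|^s-(\gamma_1\delta)^s+\delta^s\geq\Lambda^s.
\]
Together with \eqref{initial} for the left tuple, this shows that $m[y,y+t)\geq t^s$ for all $t\leq\Lambda$, whether or not the two sums overlap. For $\Lambda<t\leq y'-y$, the right tuple now gives
\[
m[y,y+t)\geq\Lambda^s+(t-\Lambda)^s\geq t^s.
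\]
The other half of \eqref{initial} is symmetric.

For \eqref{total} we may assume by symmetry that $|I^+|\geq|I^-|$. Then $\xi=|I_1|/|I^+|$ lies in $(1,N_1]$. The function $(\xi-1)^s/(\xi^s-1)$ is non-increasing, since its derivative has the sign of $\xi^{s-1}-1$. As $\Lambda=|I_1|-|I^+|$, this gives $\Lambda^s\geq\lambda_1(|I_1|^s-|I^+|^s)$. Therefore
\[
m[y,y']\geq\Lambda^s+\lambda_1|I^+|^s+\sum_{i\geq2}\lambda_i|I_i|^s\geq\sum_i\lambda_i|I_i|^s,
\]
which completes the induction.

Finally, let $\theta=\min_i|F_i|$. In each tree, descend from the root until first reaching a bridge $I_i$ with $\delta(I_i)\leq\theta$. By \eqref{bridge}, $|I_i|\geq\gamma_i\theta$. So the tuple is balanced, and \eqref{total} gives $m(\R)\geq\theta^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $0<s'<\min\{1,s\}$ and choose $N_i'>N_i$ with $\sum_i1/((N_i')^{s'}-1)\geq1$. Let $z=z_1+\cdots+z_n$ with $z_i\in F_i$, and let $0<\rho<R\leq\min_i|F_i|$. Lemma \ref{local} gives sets $F_i'\subset F_i\cap B(z_i,R)$ in $\T_{N_i'}$ whose diameters are comparable to $R$. Applying Proposition \ref{discrete2} to the sets $F_i'(\rho)$, we obtain
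\[
\cN\big((F_1+\cdots+F_n)\cap B(z,nR),\rho\big)\geq c(R/\rho)^{s'}
\]
with $c>0$ independent of $z,R,\rho$. Hence $\Lower(F_1+\cdots+F_n)\geq s'$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}: the exponents}\label{exponents}

Fix an integer $k\geq1$ and a real number $N\geq10^{18}k$. Define $a$ and $b$ by
\begin{equation}\label{ab}
N^ak^b=k+1,\qquad N^a(k+1)^b=k+2.
\end{equation}
Thus $\Phi_N(\alpha)=a+b\alpha$ when $k\leq N^\alpha\leq k+1$. Our goal is the following inequality.

\begin{prop}\label{discrete1}
If $F\in\T_N$ is integral and $A\subset\Z$ is finite, then
\[
\#\big(A+(F\cap\Z)\big)\geq\frac\gamma2|F|^a(\#A)^b.
\]
\end{prop}

This implies the lower bound in Theorem \ref{main1} with $c_0=10^{-18}$. Take $k=\lfloor N^\alpha\rfloor$, apply the proposition with $N'>N$ in place of $N$, use Lemma \ref{transfer}, and let $N'\to N$.

The exponents are those suggested by the product model, in which the digit set $\{0,1\}$ is added to a progression. For sharp sumset inequalities in product settings, proved by tensorisation, see \cite{BIKM,MRSZ}. A general thick set has no product structure, and we use the induction on bridges instead. We need the auxiliary parameters
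\[
d=1-b,\qquad q=\frac1{1+\gamma},\qquad\sigma=a+bq,\qquad\eta=\frac\sigma q,\qquad\varphi_0=\frac d{1000},
\]
and the function
\[
\br\kappa=\lfloor\kappa\rfloor+(\kappa-\lfloor\kappa\rfloor)^\eta\qquad(\kappa\geq0).
\]

\begin{lma}\label{param}
We have $a>0$, $0<b<\eta<1$, $\gamma\leq\varphi_0$ and $(N\varphi_0)^a\geq3^d$. Moreover,
\begin{equation}\label{key}
\br\kappa+1\geq N^a\kappa^b\qquad(\kappa\geq0).
\end{equation}
\end{lma}

\begin{proof}
By Cauchy's mean value theorem, $b=\xi/(\xi+1)$ for some $\xi\in(k,k+1)$. So $1/(k+2)<d<1/(k+1)$, and $\gamma\leq\varphi_0$. The number $K=N^{a/d}=k(1+1/k)^{\xi+1}$ satisfies
\[
\max\{4,k+2\}\leq K\leq8k.
\]
In particular $a>0$ and $\eta>b$. Since $\log N\geq7+\log8k$ and $3\log8k\leq7k$, we have
\[
1-\frac ad=1-\frac{\log K}{\log N}\geq\frac7{7+\log8k}\geq\frac3{4k}.
\]
As $\gamma\leq1/(12k)$, it follows that
\[
1-\eta=d\Big(1-(1+\gamma)\frac ad\Big)\geq\frac{2d}{3k}.
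\]

The concave function $f(\kappa)=N^a\kappa^b$ equals $\kappa+1$ at $k$ and at $k+1$, so \eqref{key} holds outside $(k,k+1)$. On that interval $|f''|\leq bd(k+1)/k^2\leq4d/(3k)$, because $b\leq(k+1)/(k+2)$. So for $0<t<1$,
\[
f(k+t)-(k+1+t)\leq\frac{2d}{3k}t(1-t)\leq(1-\eta)t\log(1/t)\leq t^\eta-t.
\]
This proves \eqref{key}.

Finally, $Y=N\varphi_0\geq10^{18}/3000>e^{32}$ and $1/\varphi_0\leq1000K\leq K^6$. Hence
\[
\frac d{a\log Y}=\frac{\log N}{\log K\log Y}\leq\frac1{\log K}+\frac6{\log Y}\leq\frac1{\log4}+\frac6{32}<\frac1{\log3},
\]
which gives $Y^a\geq3^d$.
\end{proof}

By concavity, $w^\eta\br{v/w}$ is the minimum of $\sum_jv_j^\eta$ over all ways of writing $v$ as a finite sum of terms $v_j\in[0,w]$. It is therefore subadditive in $v$, non-increasing in $w$, and at least $v^\eta$. Define
\[
\Psi(\varphi,w,v)=\varphi^aw^b\big(\br{v/w}+1\big).
\]
By \eqref{key},
\begin{equation}\label{psi}
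\Psi(\varphi,w,v)\geq(N\varphi)^av^b.
\end{equation}

\begin{lma}\label{elem}
The following inequalities hold.
\begin{itemize}
\item[(i)] $X^\sigma+Y^\sigma\geq(X+Y+\gamma\min\{X,Y\})^\sigma$ for $X,Y>0$.
\item[(ii)] $\Psi(\varphi,w,1)\geq(1+\varphi+\gamma\delta)^\sigma$ if $\varphi_0\leq\varphi\leq w^{1/q}$ and $0\leq\delta\leq\min\{1,\varphi\}$.
\item[(iii)] $\Psi(\varphi,w,v)\geq\br v-1+(1+\varphi)^\sigma$ if $\varphi_0\leq\varphi\leq w^{1/q}$ and $1\leq v\leq2$.
\item[(iv)] $(\beta/\gamma)^a-1\geq3(\beta-\gamma)$ if $\gamma\leq\beta\leq(1+\gamma)\varphi_0$.
\end{itemize}
\end{lma}

\begin{proof}
For (i) we may assume $Y\leq X=1$. The right hand side is then at most $1+\sigma(1+\gamma)Y=1+\eta Y\leq1+Y^\sigma$.

In (ii) and (iii), fix $w,v,\delta$ and let $\varphi$ vary. The logarithm of the left hand side is affine in $\log\varphi$, and that of the right hand side is convex in $\log\varphi$. So it suffices to check $\varphi=\varphi_0$ and $\varphi=w^{1/q}$.

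At $\varphi=\varphi_0$ we have $\Psi\geq3^dv^b$ by \eqref{psi}. This gives (ii), since $3^d\geq1+d\geq1+\varphi_0+\gamma$. It also gives (iii), whose right hand side is at most
\[
1+(v-1)^b+\varphi_0\leq2^dv^b+\varphi_0\leq3^dv^b.
\]

At $\varphi=w^{1/q}$ we have $\Psi=w^\eta\br{v/w}+w^\eta$. For $v=1$ this is at least $1+\varphi^\sigma$, so (ii) follows from (i). The right hand side of (iii) is at most $(v-1)^\eta+(1+w)^\eta$, because $(1+\varphi)^q\leq1+w$. If $w\leq1$, then $\Psi\geq\br v+w^\eta=(v-1)^\eta+1+w^\eta$, which is enough. If $w\geq1$, then $\Psi\geq v^\eta+w^\eta\geq(v-1)^\eta+(1+w)^\eta$ by concavity, since $v-1\leq w$.

In (iv) the left hand side is concave in $\beta$. It vanishes at $\beta=\gamma$, and at $\beta=(1+\gamma)\varphi_0$ it equals $(N\varphi_0)^a-1\geq d\geq3\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}: full intervals}\label{full}

We now describe how to cut an arbitrary set into pieces whose initial segments are all large. This is a version of Riesz's rising sun decomposition. Similar decompositions are classical in the theory of Schnirelmann density, for instance in Pl\"unnecke's work.

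A \emph{weight} is a non-zero finitely supported measure $\nu$ on $\Z$ whose atoms have mass at most $1$. We write $\|\nu\|$ for its total mass. For $x>0$, an interval $[z,z+\theta)$ is \emph{$x$-full} if
\[
\nu[z,z+t)\geq xt^q\qquad(0<t\leq\theta).
\]
This forces $z$ to be an atom. Symmetrically, $(z-\theta,z]$ is $x$-full if $\nu(z-t,z]\geq xt^q$ for $0<t\leq\theta$. Let $x_\theta(\nu)>0$ be the largest $x$ for which some interval of length $\theta$, of either type, is $x$-full. It is non-increasing in $\theta$ and non-decreasing in $\nu$.

If $[z,z+\theta)$ is $x$-full, the \emph{truncation} of $\nu$ to this interval is obtained by keeping only the leftmost $x\theta^q$ of the mass in it, splitting an atom if necessary. The interval is still $x$-full for the truncation.

The \emph{left decomposition of $\nu$ at level $x$} is defined as follows. Let $z_1$ be the leftmost atom and let $t_1$ be the least $t>0$ with $\nu[z_1,z_1+t)\leq xt^q$. Then $[z_1,z_1+t_1)$ is $x$-full and has mass exactly $xt_1^q$. Repeat with the remaining atoms. This gives finitely many disjoint $x$-full \emph{pieces} $[z_j,z_j+t_j)$, of masses $xt_j^q$, which cover $\supp\nu$. The \emph{right decomposition} is the mirror image. We record two facts.
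\begin{itemize}
\item[(D1)] If $x\geq x_\theta(\nu)$, then every piece has length at most $\theta$.
\item[(D2)] If some interval $[z,z+\theta)$ is $x$-full, then one such interval begins at the left endpoint of a piece of the left decomposition.
\end{itemize}
For (D1), if $t_j>\theta$, then $\nu[z_j,z_j+t)/t^q$ attains a minimum greater than $x$ on $(0,\theta]$, which is impossible. For (D2), if $z$ lies in the $j$th piece, then $[z_j,z_j+\theta)$ is $x$-full by subadditivity of $t^q$.

A piece of length $t$ will contribute $x^bt^\sigma$ to the sumset. Accordingly we set
\[
W_\theta(x,v)=x^b\theta^\sigma\Big\langle\frac v{x\theta^q}\Big\rangle=\min\Big\{x^b\sum_jt_j^\sigma:\ 0\leq t_j\leq\theta,\ x\sum_jt_j^q=v\Big\}.
\]
This is subadditive in $v$ and non-increasing in $\theta$.

\subsection{Proof of Theorem \ref{main1}: the induction}\label{induction}

Fix an integral set $F\in\T_N$. For a weight $\nu$ and a bridge $I$, let $m_{\nu,I}$ be $2/\gamma$ times the counting measure on $\supp\nu+(F\cap I\cap\Z)$. It is monotone in both $\nu$ and $I$.

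\begin{lma}\label{main}
Let $I=[y,y+\beta]$ be a bridge, let $\nu$ be a weight, and let $m=m_{\nu,I}$.
\begin{itemize}
\item[(P)] If $t\leq\beta/\gamma$ and $[z,z+t)$ is $x$-full, then $m[z+y,z+y+t)\geq x^bt^\sigma$.
\end{itemize}
Moreover, let $\delta(I)\leq\theta\leq\beta/\gamma$ and $\Lambda=\beta+(1-\gamma)\theta$, so that $\theta\leq\Lambda\leq\beta/\gamma$.
\begin{itemize}
\item[(A)] If $[z,z+\theta)$ is $x$-full, then $m[z+y,z+y+t)\geq x^bt^\sigma$ for $0<t\leq\Lambda$.
\item[(B)] If $x=x_\theta(\nu)$, then $\|m\|\geq W_\theta(x,\|\nu\|)+x^b(\Lambda^\sigma-\theta^\sigma)$.
\end{itemize}
The mirror images of \textup{(P)} and \textup{(A)}, in which intervals $(z-t,z]$ are translated by $y+\beta$, also hold.
\end{lma}

\begin{proof}
We work upwards from the leaves, proving all the statements for all weights at once. Mirror images have the same proofs, and we translate so that $y=0$.

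\medskip
\noindent\emph{Step 0: leaves.} Suppose $I\subset F$. If $z$ is an atom and $t\leq\beta/\gamma$, then
\[
m[z,z+t)\geq\frac2\gamma\min\{\lceil t\rceil,\beta\}\geq2\max\{1,t\}.
\]
Atoms have mass at most $1$, so an $x$-full interval of length $\ell$ satisfies $x\min\{1,\ell\}^q\leq1$. Hence $x^bt^\sigma=t^a(xt^q)^b\leq\max\{1,t\}$ in the situations of both (P) and (A), recalling that $\theta\geq1$. Thus (P) and (A) hold with an extra factor of $2$.

Now let $x=x_\theta(\nu)$. Applying (P) to the pieces at level $x$ gives $\|m\|\geq2W_\theta(x,\|\nu\|)$, and (A) gives $\|m\|\geq2x^b\Lambda^\sigma$. Averaging these proves (B).

\medskip
From now on $I=I^-\cup G\cup I^+$, and the lemma is known for $I^\pm$. Put
\[
\delta=\delta(I),\qquad\varphi=\beta-\gamma\delta,\qquad\Lambda^\pm=|I^\pm|+(1-\gamma)\delta.
\]
By \eqref{bridge} we may use (A) and (B) for $I^\pm$ with $\theta=\delta$, and (P) already holds for $I$ when $t\leq\delta$. Note that $I^+$ begins at $\Lambda^-$, that $\Lambda^\pm\geq\delta$, and that $\Lambda^-+\Lambda^+=\varphi+\delta$. Consequently
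\begin{equation}\label{merge}
\delta\leq\varphi,\qquad\beta\leq(1+\gamma)\varphi,\qquad(\Lambda^-)^\sigma+(\Lambda^+)^\sigma\geq\varphi^\sigma+\delta^\sigma.
\end{equation}

The remaining steps use only homogeneous inequalities. We may therefore \emph{normalise} one length $\ell$ and one level $x$ to be $1$. This means measuring lengths, $\nu$ and $m$ in units of $\ell$, $x\ell^q$ and $x^b\ell^\sigma$, respectively.

\medskip
\noindent\emph{Step 1: the gain from the gap.} We claim that every weight $\nu$ satisfies
\begin{equation}\label{gain}
\|m_{\nu,I}\|\geq\Psi\big(\varphi,x_\delta(\nu)\varphi^q,\|\nu\|\big)\geq(\beta/\gamma)^a\|\nu\|^b.
\end{equation}
Let $x=x_\delta(\nu)$. By symmetry and (D2), we may assume that $[z,z+\delta)$ is $x$-full, where $z$ begins a piece of the left decomposition at level $x$. Let $\nu^+$ be the restriction of $\nu$ to $[z,\infty)$, so that $x_\delta(\nu^+)=x$.

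Apply (P) to the pieces before $z$, which have length at most $\delta$ by (D1). Then apply (A) for $I^-$, and (B) for $\nu^+$ and $I^+$. We obtain, in turn,
\begin{align*}
m(-\infty,z)&\geq W_\delta(x,\|\nu\|-\|\nu^+\|),\\
m[z,z+\Lambda^-)&\geq x^b(\Lambda^-)^\sigma,\\
m[z+\Lambda^-,\infty)&\geq W_\delta(x,\|\nu^+\|)+x^b\big((\Lambda^+)^\sigma-\delta^\sigma\big).
\end{align*}
By \eqref{merge}, the sum is at least $W_\varphi(x,\|\nu\|)+x^b\varphi^\sigma=\Psi(\varphi,x\varphi^q,\|\nu\|)$. The second inequality in \eqref{gain} follows from \eqref{psi}, since $N\varphi\geq\beta/\gamma$.

\medskip
\noindent\emph{Step 2: long full intervals.} Let $320\beta/d\leq t\leq\beta/\gamma$, and suppose that (P) and its mirror image hold for $I$ for lengths at most $t/8$. We claim that if $[z,z+t)$ is $x$-full, then
\begin{equation}\label{long}
m[z,z+t)\geq x^bt^\sigma\Big(1+\frac34\Big(\Big(\frac\beta{\gamma t}\Big)^a-1\Big)\Big).
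\end{equation}
The difficulty is that part of the sumset counted in \eqref{gain} may lie beyond $z+t$. We deal with this by discarding a window of small mass and translating everything after it by $0$.

Take $z=0$, normalise $x=t=1$, and put $T=(\beta/\gamma)^a\geq1$. Replace $\nu$ by its truncation to $[0,1)$. Then $\|\nu\|=1$ and $\nu[u,1)\leq1-u^q\leq1-u$ for $0\leq u\leq1$. Let $\zeta$ maximise $\nu[0,u]-2u$ over $u\in[3/4,1]$. Then $2(\zeta-3/4)\leq\nu(3/4,\zeta]\leq1/4$, so $\zeta\leq7/8$. Also
\[
\nu(\zeta,u]\leq2(u-\zeta)\leq2(u-\zeta)^q\qquad(\zeta\leq u\leq1).
\]
Put $\varepsilon=\nu(\zeta,1)\leq1/4$. The interval $(\zeta,1)$ contains at least $1/(16\beta)$ disjoint intervals of the form $[u,u+\beta)$. Fix one of mass at most $16\beta\varepsilon\leq d\varepsilon/20$.

Take the right decomposition of $\nu|_{(\zeta,u)}$ and the left decomposition of $\nu|_{[u+\beta,1)}$, both at level $2$. By the upper bounds on $\nu$ above, their pieces lie in $(\zeta,u)$ and $[u+\beta,1)$, respectively. A piece of mass $v$ has length $(v/2)^{1/q}\leq1/8$. By (P) or its mirror image, it contributes at least $2^b(v/2)^\eta\geq2^{-d}v$ to $m$. The contributions of the two decompositions lie in $(\zeta+\beta,u+\beta)$ and $[u+\beta,1)$, respectively.

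In addition, \eqref{gain} for $\nu|_{[0,\zeta]}$ gives $m[0,\zeta+\beta]\geq T(1-\varepsilon)^b$. The three regions are disjoint, so
\[
m[0,1)\geq\tfrac34(T-1)+(1-\varepsilon)^b+2^{-d}(1-d/20)\varepsilon.
\]
Now $(1-\varepsilon)^b\geq(1-\varepsilon)(1+d\varepsilon)\geq1-\varepsilon+\frac34d\varepsilon$. Also $2^{-d}(1-d/20)\geq1-\frac34d$, because $\log2+1/20<3/4$. So the last two terms add up to at least $1$, which proves \eqref{long}.

\medskip
\noindent\emph{Step 3: proof of} (A) \emph{and} (P). Statement (A) for a given $\theta$ implies (P) for $t=\theta$, and (P) is known for $t\leq\delta$. It therefore suffices to prove (A) for $\theta$ under the assumption that (P) and its mirror image hold for lengths at most $\theta/8$. Finitely many repetitions then cover the whole range. Take $z=0$, let $0<t\leq\Lambda$, and put $u=t-\beta\leq\theta$.

Suppose first that $u\leq\delta$. Since $[0,\delta)$ is $x$-full, we may apply (A) for $I^-$ and $I^+$. By subadditivity of $t^\sigma$, this gives the required bound when $t\leq\Lambda^-+\Lambda^+$. For larger $t$, \eqref{merge} and Lemma \ref{elem}(i) give
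\[
m[0,t)\geq x^b(\varphi^\sigma+\delta^\sigma)\geq x^b(\beta+\delta)^\sigma\geq x^bt^\sigma.
\]

Next suppose that $u>\delta$ and $\varphi\geq\varphi_0u$. Normalise $x=u=1$ and let $\nu_*$ be the truncation of $\nu$ to $[0,1)$. Then $\|\nu_*\|=1$, $x_\delta(\nu_*)\geq1$, and $m_{\nu_*,I}$ is supported in $[0,t)$. By \eqref{gain} and Lemma \ref{elem}(ii),
\[
m[0,t)\geq(1+\varphi+\gamma\delta)^\sigma=t^\sigma.
\]

Finally, suppose that $\varphi<\varphi_0u$, and let $t_0=\min\{t,\theta\}\geq u$. Then $\gamma\leq\beta/t_0\leq(1+\gamma)\varphi_0$, so Step 2 applies to $[0,t_0)$. By Lemma \ref{elem}(iv),
\[
m[0,t)\geq x^bt_0^\sigma(1+\beta/t_0-\gamma)\geq x^b\big(\beta+(1-\gamma)t_0\big)^\sigma\geq x^bt^\sigma.
\]
The last inequality uses $\beta\geq\gamma t$ if $t_0=t$, and $t\leq\Lambda$ if $t_0=\theta$.

\medskip
\noindent\emph{Step 4: proof of} (B). Normalise $x=\theta=1$, so that $v=\|\nu\|\geq1$ and $\Lambda=1+\beta-\gamma\leq1+\varphi$. We must show that
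\[
\|m\|\geq\br v+\Lambda^\sigma-1.
\]
All decompositions in this step are at level $1$. By (D1), their pieces have length and mass at most $1$. By (P), a piece of mass $v_j$ contributes at least $v_j^\eta=\br{v_j}$ to $m$. Since $\br{\cdot}$ is subadditive, it is enough to find a surplus of $\Lambda^\sigma-1$.

Suppose $\varphi\geq\varphi_0$. As in Step 1, we may assume that $[z,z+1)$ is $1$-full and that $z$ begins a piece of the left decomposition. Remove the pieces before $z$. Then remove pieces of the right decomposition of $\nu|_{[z,\infty)}$, starting from the right, until the remaining mass $v_*$ lies in $[1,2]$. What is left is $\nu_*=\nu|_{[z,z']}$ for some atom $z'$.

The removed pieces make their contributions in $(-\infty,z)$ and $(z'+\beta,\infty)$, while $m_{\nu_*,I}$ is supported in $[z,z'+\beta]$. Since $v_*\geq1$, the interval $[z,z+1)$ is still $1$-full for $\nu_*$, so $x_\delta(\nu_*)\geq1$. By \eqref{gain} and Lemma \ref{elem}(iii),
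\[
\|m_{\nu_*,I}\|\geq\br{v_*}+\Lambda^\sigma-1,
\]
as required.

Now suppose $\varphi<\varphi_0$, and put $T=(\beta/\gamma)^a$. By Lemma \ref{elem}(iv),
\[
T-1\geq3(\beta-\gamma)\geq3(\Lambda^\sigma-1).
\]
Consider the left decomposition of $\nu$. If some piece has mass $v_j>1/2$, then its length $t=v_j^{1/q}$ lies in $[2/5,1]$, and $\beta\leq(1+\gamma)\varphi_0\leq dt/320$. By \eqref{long}, this piece contributes at least $v_j^\eta+\frac38(T-1)$, which is enough.

Otherwise, remove pieces from the left until the remaining mass $v_*$ lies in $(1/2,1]$. By \eqref{gain}, the remainder contributes at least $Tv_*^b\geq v_*^\eta+\frac12(T-1)$, and it does so to the right of the contributions of the removed pieces. This is again enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{discrete1}]
We may assume $A\neq\emptyset$. Apply (B) to the counting measure $\nu$ on $A$ and the convex hull of $F$, with $\theta=|F|/\gamma$. Writing $v=\#A$ and $w=x_\theta(\nu)\theta^q\leq v$, we get
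\[
\frac2\gamma\#\big(A+(F\cap\Z)\big)\geq\theta^aw^b\br{v/w}\geq\theta^aw^{b-1}v\geq|F|^av^b.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main1}: sharpness}\label{sharp}

Write $N^\alpha=k^{1-\lambda}(k+1)^\lambda$ with $k\geq1$ an integer and $0\leq\lambda<1$. Let $k_j=k+\lfloor j\lambda\rfloor-\lfloor(j-1)\lambda\rfloor\in\{k,k+1\}$, and define
\[
E=\Big\{\sum_{j\geq1}\epsilon_jN^{-j}:\epsilon_j\in\{0,1,\dots,k_j-1\}\Big\}.
\]
For $n\geq0$, the set $E+nC_N$ has the same form with $k_j+n$ in place of $k_j$.

If $k+n<N-1$, the cylinders of generation $j$ in $E+nC_N$ have diameter at most $N^{-j}$ and are separated by a fixed multiple of $N^{-j}$. Each contains the same number of cylinders of any later generation, and the number in generation $j$ is
\[
\prod_{i\leq j}(k_i+n)\asymp\big((k+n)^{1-\lambda}(k+n+1)^\lambda\big)^j=N^{j\Phi_N^n(\alpha)}.
\]
So $E+nC_N$ is Ahlfors--David regular and $\dim(E+nC_N)=\Phi_N^n(\alpha)$. This completes the proofs of Theorem \ref{main1} and Corollary \ref{cor1}.

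\section{Further comments and examples}\label{remaining}

We end with the range $N^\alpha>c_0N$, which Theorem \ref{main1} leaves open. A standard use of Pl\"unnecke's inequality gives a bound there; compare \cite{OO,SS}.

\begin{prop}\label{plunnecke}
If $N>2$, $F\in\T_N$ and $E$ is non-empty and bounded, then
\[
\dim(E+F)\geq\dim E+\frac{1-\dim E}N.
\]
\end{prop}

\begin{proof}
Let $n=\lfloor N\rfloor$, let $F'\in\T_{n+1}$ be integral, and let $B=F'\cap\Z$. Proposition \ref{discrete2} with $s=1$ gives $\#(nB)\geq c|F'|$. Pl\"unnecke's inequality \cite[Chapter 6]{TV} states that $\#(nB)\leq(\#(A+B)/\#A)^n\,\#A$ for finite non-empty $A\subset\Z$. So Lemma \ref{transfer} applies with $N'=n+1$, $a=1/n$ and $b=1-1/n$.
\end{proof}

For large $N$ this has the correct order in the remaining range, at least for the box dimensions. If $c_0N<N^\alpha\leq N/e$, this is shown by the sets of Section \ref{sharp}.

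For larger $\alpha$, let $k=\lfloor N/e\rfloor$ and modify that construction. Take $k_j=k$ on a set of indices of density $\lambda$, and $k_j=\lceil N\rceil$ elsewhere, with only $o(j)$ changes between the two values up to index $j$. A block of $i$ indices of the second kind contributes a factor comparable to $N^i$ to the covering numbers of both $E$ and $E+C_N$, and each change costs only a bounded factor. The box dimensions of $E$ and $E+C_N$ are therefore
\[
\alpha=1-\lambda\frac{\log(N/k)}{\log N}\qquad\text{and}\qquad1-\lambda\frac{\log(N/(k+1))}{\log N}.
\]
So the gain is
\[
(1-\alpha)\frac{\log(1+1/k)}{\log(N/k)}=(e+o(1))\frac{1-\alpha}N\qquad(N\to\infty).
\]

Suppose $N^\alpha=\xi N$ with $1/e<\xi<1$ fixed. Then the ratio of this gain to $\Phi_N(\alpha)-\alpha$ tends to $e\xi\log(1/\xi)<1$. This is why Theorem \ref{main1} fails for $c_0>1/e$.

These examples suggest that, for all $N>2$ and all $\alpha\in[0,1]$, the optimal lower bound for $\dim(E+F)$ is the largest convex function on $[0,1]$ lying below $\min\{1,\Phi_N\}$. We have not proved this outside the range of Theorem \ref{main1}.

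\end{document}
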